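\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\title{Rapid Mixing and Weak Spatial Mixing Imply Zero-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barvinok asked whether the absence of complex zeros of a partition function can be deduced from the rapid mixing of an arbitrary Markov chain. The general results known so far need a hypothesis that survives every pinning of the spins. We prove such an implication with no hypothesis on pinned systems.

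On graphs of subexponential growth, if some local Markov chain for a graphical model contracts relative entropy at a constant rate, then the partition function has no zeros in a polydisc of constant radius, jointly in the fields and the interactions. Hard constraints are allowed, and the statement is false on trees. On graphs of polynomial growth of degree $d$, a mixing time of $T$ sweeps gives a zero-free radius $\Omega(T^{-d})$. For a lattice model on $d$-dimensional tori with $n$ sites, mixing in $o(n^{1+1/d})$ steps already gives a constant radius.

These results follow from a static theorem: weak spatial mixing implies zero-freeness. In particular, weak mixing implies analyticity of the pressure for every finite-range lattice spin system, in every dimension, with no monotonicity and no rate of decay assumed. A version holds on every graph on which correlations decay sufficiently faster than balls grow. The proof is a renormalization that removes complex defects by real heat-bath updates.
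\end{abstract}

\maketitle

\section{Introduction}

Lee and Yang~\cite{LY} located phase transitions at the points where complex zeros of the partition function approach the real axis. A zero-free region whose size is independent of the volume makes the free energy analytic. It also yields central limit theorems~\cite{MS} and deterministic counting algorithms~\cite{Bar,PR17}. The absence of a phase transition has two other standard meanings: correlations decay with distance, and local Markov chains reach equilibrium quickly.

For lattice systems, Dobrushin and Shlosman~\cite{DS} and Stroock and Zegarlinski~\cite{SZ} proved that the three notions agree, provided that each is required in all volumes and under all boundary conditions. Barvinok asked whether zero-freeness can be extracted from \emph{any} rapidly mixing chain; the question is recorded in~\cite{LWYY}. He pointed out an obstacle: rapid mixing needs only an inverse-polynomial spectral gap, whereas one wants a zero-free region of constant size.

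Liu, Wang, Yin and Yu~\cite{LWYY} made the first progress. They extended a percolation analysis of the Glauber dynamics for hypergraph independent sets to complex weights, and Liu and Yu~\cite{LiuYu} carried this over to hypergraph colorings. These proofs follow one particular mixing argument. Shao and Shi~\cite{SS} then derived zero-freeness from coupling independence, a condition that also gives deterministic counting~\cite{CFGZZ}; they report an independent proof by Liu, Wang, Yin, Yoshida, Yu and Zhang. For the hard-core model, Peters, Regts and Reppekus~\cite{PRR} derived it from a strengthening of strong spatial mixing. Like the classical theorems, these criteria must hold under every pinning.

\subsection{Weak and strong mixing}

Rapid mixing is a property of one measure, and the decay of correlations that it gives is \emph{weak} spatial mixing: the spins in a set barely feel a boundary condition all of which is far away. \emph{Strong} spatial mixing asks for the same while other spins are pinned nearby. The two notions differ in important cases. Pinning shrinks the edges of a hypergraph, so strong spatial mixing fails for the model of~\cite{LWYY}, as shown in~\cite{BGGGS}. On $\mathbb Z^d$ with $d\ge3$, a pinned wall can undergo its own phase transition while the bulk remains disordered~\cite{Shl}.

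The static form of Barvinok's question is therefore whether weak mixing implies zero-freeness. On $\mathbb Z^2$, exponential weak mixing implies strong mixing on squares~\cite{MOS}, and hence analyticity. In higher dimensions, Ott~\cite{Ott} deduced analyticity from weak mixing for the ferromagnetic Ising model, using monotonicity and information percolation. To our knowledge the general case was open.

\subsection{Our contributions}

A \emph{graphical model} on a graph $G=(V,E)$ with $n$ vertices gives each $\sigma\in[q]^V$ a weight $W(\sigma)=\prod_Q\psi_Q(\sigma_Q)$, where $Q$ ranges over cliques and $\psi_Q\ge0$. Its Gibbs distribution is $\mu\propto W$. A model on a hypergraph is a model on the graph that joins vertices sharing a hyperedge. Let $B(v,r)$ be the ball of radius $r$ about $v$.

The model is \emph{$(\rho,\eps)$-zero-free} if
\[
Z(u):=\sum_{\sigma}W(\sigma)\exp\Big(\sum_{v\in V}u_v(\sigma)\Big)\neq0
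\]
whenever each $u_v$ is a complex function of the spins in $B(v,\rho)$ with $|u_v|\le\eps$. This excludes multivariate Lee--Yang zeros and Fisher zeros at the same time.

A \emph{$\rho$-local chain} has, for each $v$, a Markov kernel that preserves $\mu$ and reads and changes only the spins in $B(v,\rho)$. Each kernel is applied at rate one, so one unit of time is a sweep of $n$ steps on average. Reversibility is not required. The chain has \emph{entropy decay $\gamma$} if its semigroup satisfies
\[
\KL(\nu P_t\,\|\,\mu)\le e^{-\gamma t}\,\KL(\nu\,\|\,\mu)\qquad\text{for all }\nu\text{ and }t.
\]
This is the modified log-Sobolev inequality, the usual source of $O(n\log n)$ mixing. We call $\mu$ \emph{$b$-bounded} if every feasible configuration on a set $A$ has probability at least $b^{|A|}$.

\begin{theorem}[Optimal mixing implies zero-freeness]\label{thm:mlsi}
For all $\Delta,\rho\ge1$ and $\gamma>0$ there is $g>0$ such that the following holds for all $C\ge1$ and $b\in(0,1)$. Let $G$ have maximum degree at most $\Delta$ and satisfy $|B(v,r)|\le Ce^{gr}$ for all $v,r$. If $\mu$ is $b$-bounded and some $\rho$-local chain has entropy decay $\gamma$, then the model is $(\rho,\eps)$-zero-free, where $\eps=\eps(\Delta,\rho,\gamma,C,b)>0$.
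\end{theorem}

This answers Barvinok's question, for local chains with optimal entropy decay, on every family of graphs of subexponential growth. A growth condition is necessary. For the Ising model on regular trees, at temperatures between the uniqueness and reconstruction thresholds, the log-Sobolev constant is bounded below~\cite{MSW}, yet the Lee--Yang zeros accumulate at zero field~\cite{PR20}.

Under polynomial growth, any bound on the mixing time can be used.

\begin{theorem}[Mixing time and the nearest zero]\label{thm:time}
Suppose that $|B(v,r)|\le Cr^d$ for all $v$ and all $r\ge1$. If some $\rho$-local chain has mixing time $T$, then the model is $(\rho,\,c(1+T)^{-d})$-zero-free, where $c=c(C,d,\rho)>0$.
\end{theorem}

Both theorems are consequences of a static one. For $A\subseteq V$ and an integer $s\ge1$, define
\[
\Inf(A,s):=\max_\tau\ \TV(\mu_A^\tau,\mu_A).
\]
Here $\tau$ ranges over feasible configurations on $\{u:\dist(u,A)\ge s\}$, and $\mu^\tau_A$ is the marginal on $A$ given $\tau$. No spin closer to $A$ is pinned.

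\begin{theorem}[Weak mixing implies zero-freeness]\label{thm:static}
Fix an integer $\rho\ge1$ and a constant $C\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $|B(v,r)|\le Cr^d$ for all $v$ and $r\ge1$, where $d\ge1$. Let $r_0\ge1$ be an integer such that
\[
\Inf(B(v,r),r)\le\delta_d:=\frac{20^{-d}}{24}
\qquad\text{for all $v$ and all integers $r$ with } r_0\le r\le(n/C)^{1/d}.
\]
Then the model is $(\rho,\,c\max(r_0,\rho)^{-d})$-zero-free, where $c=c(C,d)>0$.
\item[(b)] Suppose that $|B(v,r)|\le Ce^{gr}$ and $\Inf(A,s)\le C|A|e^{-ms}$ for all $v,r,A,s$, where $m>8g\ge0$. Then the model is $(\rho,\eps)$-zero-free, where $\eps=\eps(C,g,m,\rho)>0$.
\end{enumerate}
\end{theorem}

We turn to lattices. Let $\Phi$ be a real function of the spins in $[-R,R]^d$, where $R\ge1$. Let $Z_\ell(\Phi)$ be the partition function of the weight $\exp\sum_x\Phi(\sigma_{x+\cdot})$ on the torus $(\mathbb Z/\ell\mathbb Z)^d$. The pressure is $p(\Phi)=\lim_\ell\ell^{-d}\log Z_\ell(\Phi)$. Put $\Lambda_r=[-2Rr,2Rr]^d$. Let $\omega(r)$ be the largest total variation distance, on $\Lambda_r$, between two Gibbs distributions in $\Lambda_{2r-1}$ with different boundary conditions. The usual weak mixing condition makes $\omega(r)$ exponentially small.

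\begin{theorem}[Analyticity on lattices]\label{thm:lattice}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\limsup_{r\to\infty}\omega(r)<\delta_d$;
\item[(ii)] for some fixed $\rho$, the tori carry $\rho$-local chains with mixing time $o(\ell)$, that is, $o(n^{1+1/d})$ steps.
\end{enumerate}
Then for every $R'$ there is $\eps>0$ such that $Z_\ell(\Phi+\Psi)\ne0$ for every $\ell$ and every complex function $\Psi$ of the spins in $[-R',R']^d$ with $|\Psi|\le\eps$. Moreover, $\Psi\mapsto p(\Phi+\Psi)$ is analytic at $0$.
\end{theorem}

Thus a polynomial mixing time can force a zero-free region of constant size. Conversely, at a Lee--Yang or Fisher singularity, every local chain needs $\Omega(n^{1+1/d})$ steps on infinitely many tori.

Interpolation turns these theorems into algorithms that need no self-reducibility.

\begin{corollary}[Deterministic counting]\label{cor:fptas}
Fix $q,\Delta,\rho$ and $\beta_*>0$. Consider Hamiltonians $H=\sum_vH_v$ on graphs of maximum degree $\Delta$, where $H_v$ is a real function of the spins in $B(v,\rho)$ and $|H_v|\le1$. Suppose that the weights $e^{\beta H}$, $0\le\beta\le\beta_*$, satisfy the hypotheses of Theorem~\ref{thm:mlsi} or Theorem~\ref{thm:static} with uniform constants. Then $\sum_\sigma e^{\beta_*H(\sigma)}$ has an FPTAS.
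\end{corollary}

\begin{remark}[sharpness and limitations]
The order $r_0^{-d}$ in Theorem~\ref{thm:static}(a) is optimal. Tile a torus by cubes of side $L$ and force the $\pm1$ spins in each cube to agree. Then $r_0=O(L)$, and the field $i\pi/(2L^d)$ is a zero. The constant $\delta_d$ cannot be replaced by an arbitrary number below $1$, since the crossing estimates of~\cite{DHN} keep $\omega(r)$ away from $1$ for the critical planar Ising model.

We do not know the best constant in place of $8$ in part~(b). For $k$-uniform hypergraph independent sets, part~(b) gives zero-freeness up to degree exponential in $k$ (Section~\ref{sec:his}), but with a smaller exponent than the $2^{k/2}$ of~\cite{LWYY}. Our perturbations reweight feasible configurations; they do not soften hard constraints.
\end{remark}

\subsection{Technical overview}

The usual proofs of zero-freeness control the partition functions of smaller, pinned systems by induction. Under weak mixing these may vanish, because of transitions along the pinned set. We therefore never condition the complex measure. Every expectation in the proof is taken under the real measure $\mu$.

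Writing $e^{u_v}=1+\varphi_v$, we have
\begin{equation}\label{eq:start}
\frac{Z(u)}{Z(0)}=\sum_{X\subseteq V}\mu\Big(\prod_{v\in X}\varphi_v\Big).
\end{equation}
We regard $X$ as a set of \emph{defects}, each of weight about $\eps$, and transform the sum in three steps.
\begin{enumerate}
\item \emph{Centering.} After multiplying the sum by a non-zero constant, each single defect has mean zero.
\item \emph{Resampling.} If a defect is far from all others, a heat-bath update of its neighborhood leaves the expectation unchanged. The update replaces the defect by its conditional mean, which by weak mixing is smaller by a factor $\delta$.
\item \emph{Merging.} The remaining defects form groups of at least two. Each group becomes one defect at a larger scale, with weight of order $\eps^2$.
\end{enumerate}
The result is a sum of the same form, with $\eps$ replaced by $O(\delta\eps+N\eps^2)$, where $N$ is the volume of a ball at the new scale. We repeat until the total weight of all defects is at most $1/2$. The empty set then dominates, so the sum is not zero. Only isolated defects are ever resampled, which is why weak mixing suffices.

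Separating isolated errors from clustered ones, scale by scale, is an idea from G\'acs's work on reliable automata~\cite{Gacs}. Extracting a constant and reblocking is standard in the renormalization of polymer expansions~\cite{BY}. There are related iterations for the stability of topological order~\cite{BHM}, and Spinka~\cite{Spi} used heat-bath updates at growing scales to construct finitary codings under weak mixing. The passage from mixing in time to mixing in space is classical~\cite{HS,SZ,MO,DSVW}; we prove the version that we need.

\section{Preliminaries and notations}

\subsection{Graphical models and influences}

Radii are integers. For $A\subseteq V$ let $A^r=\{u:\dist(u,A)\le r\}$, so that $(A^r)^s=A^{r+s}$. Diameters of vertex sets are measured in $G$. Functions are complex-valued and defined on the support $\Omega$ of $\mu$, with $\|f\|=\max_\Omega|f|$. A function is \emph{$A$-local} if it is determined by the spins in $A$.

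For $\Lambda\subseteq V$ let $E_\Lambda f=\mu(f\mid\sigma_{V\setminus\Lambda})$ be the heat-bath update of $\Lambda$. Since $W$ is a product over cliques, the conditional law of $\sigma_\Lambda$ depends only on the spins in $\Lambda^1\setminus\Lambda$. Hence, for $A$-local $f$ and $s\ge1$,
\begin{equation}\label{eq:heat}
E_{A^{s-1}}f\text{ is $A^s$-local},\qquad
\|E_{A^{s-1}}f-\mu(f)\|\le2\Inf(A,s)\,\|f\|.
\end{equation}
Taking a marginal, or averaging over part of a boundary condition, does not increase total variation distance. Therefore
\begin{equation}\label{eq:mono}
\Inf(A,s)\le\Inf(A_1,s_1)\qquad\text{if }A\subseteq A_1\text{ and }A_1^{s_1-1}\subseteq A^{s-1}.
\end{equation}

\subsection{Local Markov chains}

For a local chain on $\Omega$, let $D(A,t)$ be the largest total variation distance, over all starting states, between the law of the spins in $A$ at time $t$ and $\mu_A$. The mixing time is $T=\inf\{t:D(V,t)\le1/4\}$. By the usual submultiplicativity,
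\begin{equation}\label{eq:submult}
D(A,t)\le D(V,t)\le2^{-\lfloor t/(1+T)\rfloor}.
\end{equation}

\subsection{Stars}

A \emph{star} in a graph is a set of at least two vertices, one of which, a center, is adjacent to all the others. The vertex set of a finite connected graph with at least two vertices can be partitioned into stars. Indeed, take an inclusion-minimal set of edges covering all vertices. Each of these edges has an endpoint covered by no other, so their components are stars.

\section{Zero-freeness from weak mixing}\label{sec:static}

In this section we describe the sums that are preserved by the iteration, state the inductive step, and use it to prove Theorem~\ref{thm:static}.

\subsection{Defect gases}

\begin{definition}[defect gas]
A \emph{gas} $\cG$ of range $h$ consists of a finite set $\cA$ of \emph{defects}, a nonempty \emph{core} $c(a)\subseteq V$ and a weight $w(a)\ge0$ for each $a\in\cA$, and a function $K(X)$ on $\Omega$ for each $X\subseteq\cA$. Writing $c(X)=\bigcup_{a\in X}c(a)$, we require that $K(\emptyset)=1$ and
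\begin{enumerate}
\item[(G1)] $K(X)$ is $c(X)^h$-local;
\item[(G2)] $K(X\cup Y)=K(X)K(Y)$ whenever $\dist(c(X),c(Y))>2h$;
\item[(G3)] $\|K(X)\|\le\prod_{a\in X}w(a)$.
\end{enumerate}
Its \emph{value}, and its \emph{size} with parameter $\eta>0$, are
\[
\Xi(\cG)=\sum_{X\subseteq\cA}\mu(K(X)),\qquad
\|\cG\|_\eta=\max_{v\in V}\sum_{a:\,v\in c(a)}w(a)\,e^{\eta|c(a)|}.
\]
\end{definition}

Different defects may have overlapping or equal cores.

\begin{lemma}[Inductive step]\label{lem:step}
Let $\cG$ be a gas of range $h$ whose cores have diameter at most $L$. Let $h'>h$, let $N\ge\max_v|B(v,2h')|$, and let $\eta,\delta,\eps>0$. Suppose that
\[
\|\cG\|_{2\eta}\le\eps\le\tfrac14,\qquad 3N\eps\le\eta,\qquad
\Inf(A^h,h'-h)\le\delta e^{\eta|A|}\ \text{ for every core }A.
\]
Then there is a gas $\cG'$ of range $h'$, with cores of diameter at most $3L+4h'$, such that $\Xi(\cG')$ is a non-zero multiple of $\Xi(\cG)$ and
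\[
\|\cG'\|_\eta\le\Big(6\delta+\frac{18N\eps}{\eta}\Big)\eps .
\]
\end{lemma}

The proof is deferred to Section~\ref{sec:step}.

\subsection{Proof of Theorem~\ref{thm:static}}

In both parts we choose ranges $\rho\le h_0<h_1<\cdots$ and numbers $1/4\ge\eps_0>\eps_1>\cdots$, and put $\eta_j=2^{-j-1}$. We show that the model is $(\rho,\eps_0/6)$-zero-free.

Let $|u_v|\le\eps_0/6$ and $\varphi_v=e^{u_v}-1$, so that $\|\varphi_v\|\le\eps_0/3$. Define a gas $\cG_0$ of range $h_0$ by
\[
\cA=V,\qquad c(v)=\{v\},\qquad w(v)=\eps_0/3,\qquad K(X)=\prod_{v\in X}\varphi_v .
\]
Then $\|\cG_0\|_{2\eta_0}=e\eps_0/3\le\eps_0$, and $\Xi(\cG_0)=Z(u)/Z(0)$ by~\eqref{eq:start}.

We will apply Lemma~\ref{lem:step} with $(h,h',\eta,\eps)=(h_j,h_{j+1},\eta_j,\eps_j)$ to obtain gases $\cG_j$ of range $h_j$ with
\begin{equation}\label{eq:inv}
\|\cG_j\|_{2\eta_j}\le\eps_j ,
\end{equation}
up to an index $J$ with $n\eps_J\le1/2$. Note that $2\eta_{j+1}=\eta_j$. This suffices: cores are nonempty, so the weights in $\cG_J$ sum to at most $n\eps_J$, and (G3) gives
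\[
|\Xi(\cG_J)-1|\le\prod_a(1+w(a))-1\le e^{1/2}-1<1.
\]
Thus $\Xi(\cG_J)\ne0$, and so $Z(u)\neq0$.

\begin{proof}[Proof of part (a)]
Set
\[
h_j=20^j\max(r_0,\rho),\qquad \lambda=\frac{20^{-d}}2,\qquad
\eps_0=\frac{\lambda}{72\,C(40h_0)^d},\qquad \eps_j=\lambda^j\eps_0 .
\]
Let $J$ be the first index with $10h_J>(n/C)^{1/d}$. Then $n\eps_J\le C(10h_0)^d\eps_0\le1/2$.

We maintain~\eqref{eq:inv} together with the bound $5h_j$ on the diameters of the cores. Suppose that both hold for some $j<J$. Let $A$ be a core, let $x\in A$, and put $r=10h_j$. Then $r_0\le r\le(n/C)^{1/d}$, and
\[
A^{h_j}\subseteq B(x,r),\qquad B(x,2r-1)\subseteq A^{h_{j+1}-1}.
\]
By~\eqref{eq:mono}, $\Inf(A^{h_j},h_{j+1}-h_j)\le\Inf(B(x,r),r)\le\delta_d=\lambda/12$. We may take $N=C(40h_j)^d$, for which $N\eps_j/\eta_j=\lambda/36$. So Lemma~\ref{lem:step} applies and gives
\[
\|\cG_{j+1}\|_{\eta_j}\le(\lambda/2+\lambda/2)\,\eps_j=\eps_{j+1}.
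\]
The new cores have diameter at most $15h_j+80h_j\le5h_{j+1}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $h_0\ge\rho$ be large, and set $h_{j+1}=\lceil5h_j/4\rceil$ and $\eps_j=e^{-mh_j/2}$. Diameters play no role here. For every set $A$ we have $|A^{h_j}|\le C|A|e^{gh_j}$ and $|A|\le e^{\eta_j|A|}/\eta_j$. So at step $j$ we may take
\[
\delta=2^{j+1}C^2e^{gh_j-m(h_{j+1}-h_j)},\qquad N=Ce^{2gh_{j+1}}.
\]
Using $5h_j/4\le h_{j+1}\le5h_j/4+1$ and $g<m/8$, we obtain
\begin{align*}
6\delta\cdot\frac{\eps_j}{\eps_{j+1}}&\le12\,C^2\,2^j\,e^{-(m/8-g)h_j},\\
\frac{18N\eps_j}{\eta_j}\cdot\frac{\eps_j}{\eps_{j+1}}
&=36\,C\,2^j\,e^{(2g+m/2)h_{j+1}-mh_j}\le36\,C\,2^j\,e^{m-mh_j/16}.
\end{align*}
Since $h_j\ge(5/4)^jh_0$, we can choose $h_0=h_0(C,g,m,\rho)$ so that $\eps_0\le1/4$ and both right-hand sides are at most $1/2$ for every $j$. The second bound then also gives $3N\eps_j\le\eta_j$. Lemma~\ref{lem:step} yields~\eqref{eq:inv} for all $j$, and $n\eps_j\le1/2$ once $j$ is large.
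\end{proof}

\section{Establishing the inductive step}\label{sec:step}

We prove Lemma~\ref{lem:step} by carrying out the three steps of the overview. We write $K(a)$ for $K(\{a\})$.

\subsection{Centering}

Let $m_a=\mu(K(a))$, so that $|m_a|\le w(a)\le1/4$. Define $t_a$ by $(1+m_a)(1+t_a)=1$. Then $|t_a|\le\frac43w(a)$. Put
\[
K_1(X)=\sum_{Y\cup Y'=X}K(Y)\prod_{a\in Y'}t_a ,
\]
where $Y$ and $Y'$ may overlap. Summing over $X$ gives
\begin{equation}\label{eq:center}
\sum_X\mu(K_1(X))=\Xi(\cG)\prod_{a\in\cA}(1+t_a),
\end{equation}
and the product is not zero.

The family $K_1$ satisfies (G1), since each term does. It satisfies (G2) as well. Indeed, if $X$ is the union of two sets whose cores are at distance more than $2h$, then $Y$ and $Y'$ split uniquely along these two sets, and $K(Y)$ factors. Each $a\in X$ lies in $Y$ only, in $Y'$ only, or in both. Hence
\begin{equation}\label{eq:K1}
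\|K_1(X)\|\le\prod_{a\in X}\big(w(a)+|t_a|+w(a)|t_a|\big)\le\prod_{a\in X}3w(a).
\end{equation}
Finally, every single defect is now centered:
\begin{equation}\label{eq:zero}
\mu(K_1(a))=m_a+t_a+m_at_a=0 .
\end{equation}

\subsection{Resampling isolated defects}

Call distinct defects $a,a'$ \emph{adjacent}, and write $a\sim a'$, if $\dist(c(a),c(a'))\le2h'$. Let $I(X)$ be the set of defects in $X$ that are adjacent to no other defect in $X$. Define
\[
k_a=E_{c(a)^{h'-1}}K_1(a),\qquad K_2(X)=K_1(X\setminus I(X))\prod_{a\in I(X)}k_a .
\]
Apply~\eqref{eq:heat} with $A=c(a)^h$ and $s=h'-h$. Together with~\eqref{eq:K1} and~\eqref{eq:zero}, it shows that $k_a$ is $c(a)^{h'}$-local and that
\begin{equation}\label{eq:ka}
\|k_a\|\le6\delta\,e^{\eta|c(a)|}\,w(a).
\end{equation}

We claim that
\begin{equation}\label{eq:same}
\mu(K_2(X))=\mu(K_1(X))\qquad\text{for every }X .
\end{equation}
By (G2), $K_1(X)=K_1(X\setminus I(X))\prod_{a\in I(X)}K_1(a)$. Replace the factors $K_1(a)$ by $k_a$, one at a time. When $a$ is treated, the product $F$ of all other factors is $c(X\setminus\{a\})^{h'}$-local. Since $a$ is isolated, this set is disjoint from $c(a)^{h'-1}$. Hence $\mu(FK_1(a))=\mu(Fk_a)$ by the definition of conditional expectation, and the claim follows.

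The family $K_2$ satisfies (G1) with range $h'$. If $\dist(c(X),c(Y))>2h'$, then $I(X\cup Y)=I(X)\cup I(Y)$. So $K_2$ also satisfies (G2) with range $h'$.

\subsection{Merging}

For each set of at least two defects that is connected under $\sim$, fix a partition into stars. For $X\subseteq\cA$, let $\Pi(X)$ be the partition of $X$ that consists of the singletons $\{a\}$ with $a\in I(X)$ and the fixed stars of the other components of $X$.

The defects of $\cG'$ are all singletons and all stars $S\subseteq\cA$. The core of $S$ is $c(S)$, which has diameter at most $3L+4h'$. The weights are
\[
w'(\{a\})=6\delta\,e^{\eta|c(a)|}\,w(a),\qquad w'(S)=\prod_{a\in S}3w(a)\quad\text{for a star }S .
\]
For a set $U$ of new defects, let $X_U\subseteq\cA$ be the union of its members, and define
\[
K'(U)=\begin{cases}K_2(X_U)&\text{if }U=\Pi(X_U),\\ 0&\text{otherwise.}\end{cases}
\]

Property (G1) is inherited from $K_2$, and (G3) follows from~\eqref{eq:K1} and~\eqref{eq:ka}. To check (G2), let the cores of $U_1$ and $U_2$ be at distance more than $2h'$, and put $U=U_1\cup U_2$. The components of $X_U$ are those of $X_{U_1}$ together with those of $X_{U_2}$. Hence $U=\Pi(X_U)$ if and only if $U_i=\Pi(X_{U_i})$ for both $i$, and (G2) follows from the same property of $K_2$.

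The map $\Pi$ is injective, so $\sum_UK'(U)=\sum_XK_2(X)$. By~\eqref{eq:center} and~\eqref{eq:same}, $\Xi(\cG')$ is a non-zero multiple of $\Xi(\cG)$.

\subsection{The size of the new gas}

Fix $v\in V$. The singletons whose core contains $v$ contribute to $\|\cG'\|_\eta$ at most
\[
6\delta\sum_{a:\,v\in c(a)}w(a)e^{2\eta|c(a)|}\le6\delta\eps .
\]

For the stars, put $y(a)=3w(a)e^{\eta|c(a)|}$ and $\theta=3N\eps\le\eta$. A star $S$ contributes at most $\prod_{a\in S}y(a)$. If $a'\sim a$, then $c(a')$ meets $c(a)^{2h'}$, a set of at most $N|c(a)|$ vertices. The bound on $\|\cG\|_{2\eta}$ therefore gives
\begin{equation}\label{eq:sums}
\sum_{a:\,v\in c(a)}y(a)e^{\eta|c(a)|}\le3\eps,\qquad
\sum_{a':\,a'\sim a}y(a')e^{\eta|c(a')|}\le\theta|c(a)| .
\end{equation}

Consider first the stars in which $v$ lies in the core of a center $a$. The other members form a nonempty set of neighbors of $a$. So these stars contribute at most
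\[
\sum_{a:\,v\in c(a)}y(a)\big(e^{\theta|c(a)|}-1\big)
\le\frac\theta\eta\sum_{a:\,v\in c(a)}y(a)e^{\eta|c(a)|}\le\frac{3\eps\theta}{\eta}.
\]
Here we used $e^{sx}-1\le s(e^x-1)$ for $x\ge0$ and $s=\theta/\eta\in[0,1]$.

In each remaining star whose core contains $v$, the vertex $v$ lies in the core of a member $a$ that is adjacent to a center $a'$. Summing over $a$, over $a'$, and over the other neighbors of $a'$, these stars contribute at most
\[
\sum_{a:\,v\in c(a)}y(a)\sum_{a':\,a'\sim a}y(a')e^{\theta|c(a')|}
\le\theta\sum_{a:\,v\in c(a)}y(a)|c(a)|\le\frac{3\eps\theta}{\eta}.
\]
The first inequality uses $\theta\le\eta$ and~\eqref{eq:sums}, and the second uses $x\le e^{\eta x}/\eta$.

The three contributions add up to at most $6\delta\eps+18N\eps^2/\eta$. This proves Lemma~\ref{lem:step}.\qed

\section{Zero-freeness from rapid mixing}

Fix a $\rho$-local chain and a number $M\ge\max_v|B(v,2\rho)|$. Put $\alpha=1/(2e^2\rho M)$.

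\subsection{Finite speed of propagation}

\begin{lemma}\label{lem:speed}
For every $A\subseteq V$ and $s\ge1$,
\begin{equation}\label{eq:ts}
\Inf(A,s)\le D(A,\alpha s)+|A|e^{-s/(2\rho)} .
\end{equation}
If $\mu$ is $b$-bounded and the chain has entropy decay $\gamma$, then also
\begin{equation}\label{eq:ent}
D(A,\alpha s)\le|A|e^{-s/(2\rho)}+\big(|A^s|\log(1/b)\big)^{1/2}e^{-\gamma\alpha s/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\alpha s$ and $\Lambda=A^{s-1}$. Call $v$ \emph{outer} if $B(v,\rho)\not\subseteq\Lambda$; then $\dist(v,A)\ge s-\rho$. Consider two runs whose starting states agree on $\Lambda$ and which use the same Poisson clocks and the same randomness. We allow one of them to skip the updates at outer vertices.

Suppose that the runs differ somewhere in $A$ at time $t$. A disagreement at a vertex of $\Lambda$ comes from the last update within distance $\rho$ of that vertex. That update is either outer or has read an earlier disagreement in $\Lambda$. Tracing back, we find a time-ordered sequence of updates that starts at an outer vertex, takes steps of length at most $2\rho$, and ends within distance $\rho$ of $A$. It has at least $k=\lceil s/(2\rho)\rceil$ terms. A union bound over its last $k$ terms shows that such a sequence exists with probability at most
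\[
|A|M^k\frac{t^k}{k!}\le|A|\Big(\frac{eMt}{k}\Big)^k\le|A|e^{-s/(2\rho)}.
\]

To prove~\eqref{eq:ts}, let $\tau$ be a feasible configuration on $V\setminus\Lambda$. Start both runs from the same sample of $\mu(\cdot\mid\tau)$, and let the first skip the outer updates. Each kernel that it uses preserves $\mu$ and fixes the spins outside $\Lambda$, so it preserves $\mu(\cdot\mid\tau)$. At time $t$ the first run therefore has law $\mu^\tau_A$ on $A$, while the second is within $D(A,t)$ of $\mu_A$.

To prove~\eqref{eq:ent}, start the first run from $x\in\Omega$ and the second from $\nu=\mu(\cdot\mid\sigma_\Lambda=x_\Lambda)$, skipping nothing. Since $\KL(\nu\,\|\,\mu)\le|\Lambda|\log(1/b)$, entropy decay and Pinsker's inequality bound $\TV(\nu P_t,\mu)$ by the last term of~\eqref{eq:ent}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mlsi} and~\ref{thm:time}}

\begin{proof}[Proof of Theorem~\ref{thm:mlsi}]
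Take $M=(\Delta+1)^{2\rho}$, and put $m=\min\{1/(2\rho),\,\gamma\alpha/4\}$ and $g=m/9$. These depend only on $\Delta,\rho,\gamma$. Since $|A^s|\le C|A|e^{gs}$ and $g\le\gamma\alpha/2$, Lemma~\ref{lem:speed} gives
\[
\Inf(A,s)\le\Big(2+\sqrt{C\log(1/b)}\Big)|A|e^{-ms}.
\]
Theorem~\ref{thm:static}(b) now applies, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Take $M=C(2\rho)^d$. By~\eqref{eq:ts} and~\eqref{eq:submult},
\begin{equation}\label{eq:poly}
\Inf(B(v,r),r)\le2^{-\lfloor\alpha r/(1+T)\rfloor}+Cr^de^{-r/(2\rho)}.
\end{equation}
This is at most $\delta_d$ for all $r\ge r_0$, where $r_0=O_{C,d,\rho}(1+T)$. Apply Theorem~\ref{thm:static}(a).
\end{proof}

\section{Lattices, algorithms and hypergraphs}

\subsection{Analyticity of the pressure}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Join two sites of the torus when their $\ell_\infty$-distance is at most $2R$. Each translate of $\Phi$ then depends on a clique, and $|B(v,r)|\le Cr^d$ with $C=(10R)^d$.

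Let $1\le r\le(n/C)^{1/d}=\ell/(10R)$. The box $\Lambda_{2r}$ embeds in the torus and contains every interaction term that meets $\Lambda_{2r-1}$. So the conditional laws on $B(v,2r-1)$ are exactly the Gibbs distributions in $\Lambda_{2r-1}$ with all possible boundary conditions. As $\mu$ is an average of its conditional laws,
\[
\Inf(B(v,r),r)\le\omega(r)\le2\Inf(B(v,r),r).
\]

Under (ii), use the second inequality on the torus of side $\ell=10Rr$. There $T=o(r)$, so~\eqref{eq:poly} gives $\omega(r)\to0$. Hence (ii) implies (i). Under (i), the first inequality shows that Theorem~\ref{thm:static}(a) applies to every torus with the same $r_0$. Taking $\rho\ge R'$ there gives the zero-free region.

The functions $\ell^{-d}\log Z_\ell(\Phi+\Psi)$ are now holomorphic on the ball $\|\Psi\|<\eps$ of a finite-dimensional space. Their real parts are bounded above, and their values at $\Psi=0$ are bounded. By the Borel--Carath\'eodory inequality, they are locally uniformly bounded. They converge to $p(\Phi+\Psi)$ for real $\Psi$, so by Vitali's theorem the limit is analytic.
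\end{proof}

\subsection{Deterministic counting}

\begin{proof}[Proof of Corollary~\ref{cor:fptas}]
This is the method of Barvinok~\cite{Bar} and of Patel and Regts~\cite{PR17}. Take $u_v=(z-\beta)H_v$. Our theorems show that $Z(z)=\sum_\sigma e^{zH(\sigma)}$ has no zeros in a fixed convex neighborhood $U$ of $[0,\beta_*]$. By \cite[Lemma~2.2.3]{Bar}, there is a fixed polynomial $\phi$ with $\phi(0)=0$ and $\phi(1)=\beta_*$ that maps a disc of some radius greater than $1$ into $U$.

The function $\log Z(\phi(z))$ is holomorphic on this disc. It is $O(n)$ on smaller discs, by the Borel--Carath\'eodory inequality. Its Taylor polynomial of degree $k=O(\log(n/\zeta))$ therefore approximates $\log Z(\beta_*)$ within $\zeta$. So it suffices to compute the first $k$ Taylor coefficients of $\log Z$ at $0$.

Join two vertices when their distance is at most $2\rho$. Joint cumulants of the $H_v$ under the uniform measure vanish unless the set of indices is connected in this graph. For $1\le j\le k$ we thus have
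\[
[z^j]\log Z(z)=\sum_{\substack{S\text{ connected}\\|S|\le j}}\ \sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,[z^j]\log\mathbb E\exp\Big(z\sum_{v\in S'}H_v\Big).
\]
There are $ne^{O(k)}$ terms, and each involves $O(k)$ spins. The total time is polynomial in $n/\zeta$.
\end{proof}

\subsection{Hypergraph independent sets}\label{sec:his}

We close with an example on graphs of exponential growth, in which strong spatial mixing can fail. Let $\mu$ be uniform on the independent sets of a $k$-uniform hypergraph of maximum degree $\Delta$, where $k\ge2$. Balls satisfy $|B(v,r)|\le2(k\Delta)^r$. We check weak mixing with the swapping argument of van den Berg~\cite{vdB}.

Draw $\sigma$ and $\sigma'$ independently, under two boundary conditions outside $A^{s-1}$. Call a hyperedge \emph{open} if each of its vertices is occupied in $\sigma$ or in $\sigma'$. Let $S$ be the set of vertices in $A$ or joined to $A$ by open hyperedges. On the event $S\subseteq A^{s-1}$, exchange $\sigma$ and $\sigma'$ on $S$. A hyperedge that meets both $S$ and its complement is not open, so it has a vertex that is vacant in both samples. The exchange is therefore a measure-preserving involution of this event. Hence the two marginals on $A$ are at distance at most $\Pr[S\not\subseteq A^{s-1}]$.

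If $S\not\subseteq A^{s-1}$, take a shortest path of open hyperedges from $A$ to the complement of $A^{s-1}$. Its first $s-1$ hyperedges lie in $A^{s-1}$, and alternate ones are disjoint. Given all other spins, a vertex of $A^{s-1}$ is occupied in at least one sample with probability at most $3/4$. A union bound gives
\[
\Inf(A,s)\le|A|\big(k\Delta\,(3/4)^{k/2}\big)^{s-1}.
\]
Theorem~\ref{thm:static}(b) therefore gives a zero-free polydisc about $\lambda=1$ whenever $(k\Delta)^9<(4/3)^{k/2}$.

\end{document}
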